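\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}
\newcommand{\dom}{\mathsf{dom}}

\title{Obstructions to covering minimal separators in $P_t$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grzesik, Klimo\v{s}ov\'a, Pilipczuk, and Pilipczuk proved that in a $P_7$-free graph every minimal separator is dominated by $22$ vertices and every potential maximal clique by $68$ vertices. They also showed that no constant suffices in $P_8$-free graphs.

We extend their theorem to every $t$ by identifying all the obstructions. In a hereditary class of $P_t$-free graphs, minimal separators are dominated by a bounded number of vertices if and only if the class excludes large thetas, pyramids, and prisms with long paths. The same holds for potential maximal cliques. It follows that $H$-free graphs have this property exactly when $H$ is an induced subgraph of $P_7+\ell P_1$ or $2P_4+\ell P_1$ for some $\ell$. For $P_7$-free graphs we lower the two constants to $6$ and $12$, and we show that neither can be smaller than $4$.
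\end{abstract}

\section{Introduction}

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and $P_t$ is the $t$-vertex path. \textsc{Maximum Weight Independent Set} can be solved in quasi-polynomial time in $P_t$-free graphs for every fixed $t$~\cite{GLquasi}. Polynomial-time algorithms are known for $P_5$-free graphs~\cite{LVV}, for $P_6$-free graphs~\cite{GKPP6}, and for $P_7$-free graphs of bounded clique number~\cite{CCKPR}. These three algorithms are built on the theory of minimal separators and potential maximal cliques of Bouchitt\'e and Todinca~\cite{BT01,BT02}.

A set $S\subseteq V(G)$ is a \emph{minimal separator} if $G-S$ has two distinct components $A,B$ with $N(A)=N(B)=S$; such components are called \emph{full}. A \emph{potential maximal clique (PMC)} of $G$ is a maximal clique of some edge-minimal chordal supergraph of $G$ on the same vertex set. A set $X$ \emph{dominates} a set $T$ if $T\subseteq N[X]$. The algorithms for $t=5$ and $t=6$ use the fact that a few vertices dominate any minimal separator. Grzesik, Klimo\v{s}ov\'a, Pilipczuk, and Pilipczuk took this fact one step further.

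\begin{theorem}[\cite{GKPP}]\label{thm:old}
In a $P_7$-free graph, every minimal separator is dominated by at most $22$ vertices and every PMC by at most $68$ vertices.
\end{theorem}

Modifying an example from~\cite{LPL}, they also showed that $P_7$ cannot be replaced with $P_8$. Their counterexample, which we denote by $\Pi_k$, consists of two cliques $\{a_1,\dots,a_k\}$ and $\{b_1,\dots,b_k\}$ joined by $k$ paths $a_i-s_i-b_i$. Its minimal separator $\{s_1,\dots,s_k\}$ cannot be dominated by fewer than $k$ vertices.

We show that, for every $t$, examples of this kind are the only obstacle. A \emph{long $k$-creature} is a graph whose vertex set is partitioned into nonempty connected sets $A_0,B_0$ and $3k$ further vertices $a_i,s_i,b_i$, for $1\le i\le k$, so that:
\begin{itemize}
\item there is no edge between $A_0\cup\{a_1,\dots,a_k\}$ and $B_0\cup\{b_1,\dots,b_k\}$;
\item every $a_i$ has a neighbor in $A_0$ and every $b_i$ has a neighbor in $B_0$;
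\item the only neighbors of $s_i$ are $a_i$ and $b_i$.
\end{itemize}
This is a $k$-creature of Abrishami et al.~\cite{ACDTTV} in which each edge $a_ib_i$ has been subdivided. Throughout, ``contains'' refers to induced subgraphs. Our main result is proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Let $t\ge4$ and $k\ge2$, and let $G$ be a $P_t$-free graph that contains no long $k$-creature. Then every minimal separator of $G$ is dominated by at most $(2kt)^{3t+3}$ vertices.
\end{theorem}

The closest earlier result for general $t$ is due to Gartland and Lokshtanov~\cite{GL}. They bounded the number of vertices needed to dominate a minimal separator in graphs with no $k$-creature and no $k$-skinny ladder as an induced minor. For $P_t$-free graphs this amounts to excluding $k$-creatures. That assumption is much stronger than ours, and it forces the number of minimal separators to be polynomial~\cite{Taming}. It fails already for $P_5$-free graphs, as witnessed by two cliques joined by a perfect matching. In contrast, $P_7$-free graphs contain no long $3$-creature, so Theorem~\ref{thm:main} covers all of them.

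Our assumption is also necessary, and it can be expressed by three explicit families. Take $k$ disjoint paths, the $i$-th with ends $x_i,y_i$ and with at least three vertices. Either turn $\{x_1,\dots,x_k\}$ into a clique, or add a new vertex adjacent exactly to $x_1,\dots,x_k$. Then make one of the same two choices for $\{y_1,\dots,y_k\}$. The result is a \emph{long $k$-prism}, \emph{long $k$-pyramid}, or \emph{long $k$-theta}, according to whether zero, one, or two vertices were added.

\begin{theorem}\label{thm:char}
For every $t$ and every hereditary class $\mathcal G$ of $P_t$-free graphs, the following are equivalent.
\begin{enumerate}[(a)]
\item For some $c$, every minimal separator of every graph in $\mathcal G$ is dominated by at most $c$ vertices.
\item For some $c$, every PMC of every graph in $\mathcal G$ is dominated by at most $c$ vertices.
\item For some $k\ge 2$, the class $\mathcal G$ includes no long $k$-creature.
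\item For some $k\ge 2$, the class $\mathcal G$ includes no long $k$-prism, long $k$-pyramid, or long $k$-theta.
\end{enumerate}
\end{theorem}

For $t=8$, the graphs $\Pi_k$ are the only obstructions (Corollary~\ref{cor:p8}). We also obtain a complete answer for one forbidden induced subgraph; here $+$ denotes disjoint union.

\begin{theorem}\label{thm:dich}
The class of $H$-free graphs satisfies (a), or equivalently (b), if and only if $H$ is an induced subgraph of $P_7+\ell P_1$ or of $2P_4+\ell P_1$ for some $\ell\ge0$.
\end{theorem}

Finally, in Section~\ref{sec:p7} we return to $P_7$-free graphs. A direct argument, which needs no modular decomposition, improves the constants of Theorem~\ref{thm:old}. To our knowledge, they had not been improved before.

\begin{theorem}\label{thm:p7}
In a $P_7$-free graph, every minimal separator is dominated by at most $6$ vertices and every PMC by at most $12$ vertices. Neither constant can be replaced with $3$.
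\end{theorem}

We do not determine whether the best constant for minimal separators is $4$, $5$, or $6$. Section~\ref{sec:pmc} transfers all our bounds from separators to PMCs. Section~\ref{sec:ex} gives the examples and completes the proofs of Theorems~\ref{thm:char}--\ref{thm:p7}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and identify vertex sets with the subgraphs they induce. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A vertex is \emph{complete} to a set if it is adjacent to all its elements.

\paragraph{Domination.}
For $T\subseteq V(G)$, let $\dom(T)$ be the minimum size of a subset of $V(G)$ that dominates $T$. This function is monotone and subadditive, and $\dom(T\setminus N[v])\ge\dom(T)-1$ for every vertex $v$.

\paragraph{Potential maximal cliques.}
We use the following standard facts.

\begin{proposition}[see~\cite{BT01}]\label{prop:bt}
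Every minimal separator of a graph $G$ is a subset of a PMC of $G$. If $\Omega$ is a PMC of $G$, then $N(D)$ is a minimal separator for every component $D$ of $G-\Omega$, and any two nonadjacent vertices of $\Omega$ lie together in one such set $N(D)$.
\end{proposition}

\section{Covering minimal separators in $P_t$-free graphs}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The vertices $s_i$ of a long creature must be pairwise nonadjacent, and each needs a private neighbor on both sides of the separator. We arrange these three properties one after another. The first comes from the path argument of Gy\'arf\'as~\cite{Gy}, applied to the function $\dom$.

\begin{lemma}\label{lem:gy}
Let $n,r\ge1$ be integers, let $G$ be $P_t$-free, and let $T\subseteq V(G)$ satisfy $\dom(T)\ge(4n)^tr$. Then there are pairwise anticomplete sets $T_1,\dots,T_n\subseteq T$ with $\dom(T_i)\ge r$ for all $i$.
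\end{lemma}
\begin{proof}
Suppose there are no such sets. We first show that every $T'\subseteq T$ with $\dom(T')\ge2nr$ has a component $C$ with $\dom(C)\ge\rho$, where $\rho=\dom(T')/(2n)$. If not, form groups of components of $T'$ one by one, each group being a minimal union of unused components with $\dom\ge\rho$. Each group has $\dom<2\rho$. So after $j<n$ groups the unused components still have $\dom\ge2n\rho-2j\rho\ge\rho$. We thus obtain $n$ groups, a contradiction as $\rho\ge r$.

For $j=1,\dots,t$ we now construct an induced path $x_1-\dots-x_j$ and a connected set $C_j\subseteq T$ containing $x_j$, such that $\dom(C_j)\ge(4n)^{t-j}r$ and $C_j\setminus\{x_j\}$ is anticomplete to $\{x_1,\dots,x_{j-1}\}$. The previous paragraph gives a suitable component $C_1$ of $T$, and $x_1\in C_1$ is arbitrary. For $j<t$ we have
\[\dom(C_j\setminus N[x_j])\ge\dom(C_j)/2\ge2nr.\]
Hence $C_j\setminus N[x_j]$ has a component $C$ with $\dom(C)\ge\dom(C_j)/(4n)$. As $C_j$ is connected, some $x_{j+1}\in C_j\cap N(x_j)$ has a neighbor in $C$, and we put $C_{j+1}=C\cup\{x_{j+1}\}$. For $j=t$ we get an induced $P_t$, a contradiction.
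\end{proof}

Let $G$ be $P_t$-free and let $S$ be a minimal separator with full components $A$ and $B$. Assuming that $\dom(S)>(2kt)^{3t+3}$, we find a long $k$-creature. Set
\[x=kt,\qquad n=2x^3,\qquad r=8x^2,\qquad \delta=\frac1{4x}.\]
Note that $x\ge8$, $x\ge4k$, and $(4n)^tr\le(2x)^{3t+3}$.

Fix $p\in A$ and $q\in B$. A \emph{cover} of $U\subseteq S$ is a pair $(Z_A,Z_B)$ of connected sets with $p\in Z_A\subseteq A$ and $q\in Z_B\subseteq B$, such that $Z_A\cup Z_B$ dominates $U$. Let $\sigma(U)$ be the minimum of $|Z_A|+|Z_B|$ over all covers of $U$. Then $\sigma$ is monotone and subadditive, $\sigma(U)\ge\dom(U)$, and $\sigma(\emptyset)=2$. Adding one vertex to $U$ increases $\sigma(U)$ by less than $t$, since we can add to $Z_A$ a shortest path in $A$ from $p$ to a neighbor of that vertex.

Lemma~\ref{lem:gy} gives pairwise anticomplete sets $T_1,\dots,T_n\subseteq S$ with $\sigma(T_h)\ge r$. Replacing each by a minimal subset with this property, we ensure that
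\[r\le\sigma(T_h)\le2r\qquad\text{for all }h\in[n].\]
For $I\subseteq[n]$ let $T_I=\bigcup_{h\in I}T_h$. Since all the sets $T_h$ are now about equally hard to cover, we can find a subfamily in which no few members matter much.

\begin{claim}\label{cl:robust}
There is a nonempty $I\subseteq[n]$ such that $\sigma(T_{I\setminus J})>(1-\delta)\sigma(T_I)$ for every $J\subseteq I$ with $|J|\le k$.
\end{claim}
\begin{proof}
Otherwise, start with $I=[n]$ and delete a violating set $J$ from $I$, repeating this $4x^2$ times. At most $4kx^2\le x^3<n$ indices are deleted, so $I$ stays nonempty. At the end,
\[r\le\sigma(T_I)\le(1-\delta)^{4x^2}\cdot2rn\le e^{-x}\cdot4x^3r.\]
This is false for $x\ge8$.
\cqed\end{proof}

Fix such a set $I$, let $g=\sigma(T_I)\ge r$, and let $(Z_A,Z_B)$ be an optimal cover of $T_I$. By symmetry we may assume that $|Z_A|\ge g/2$. Take a breadth-first search tree of $Z_A$ rooted at $p$. Its root-to-leaf paths are induced, so each has fewer than $t$ vertices. Hence the tree has at least $g/(2t)$ leaves other than $p$. Choose disjoint sets $Y_1,\dots,Y_k$ of such leaves, each of size $\lfloor g/(2x)\rfloor$. As $g\ge8x^2$, we have
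\[|Y_i|\ge\delta g+x.\]
Put $A_0=Z_A\setminus(Y_1\cup\dots\cup Y_k)$. The sets $A_0$ and $Z_A\setminus Y_i$ are connected and contain $p$, and every vertex of $Y_i$ has a neighbor in $A_0$.

Let $U_i$ be the set of vertices of $T_I$ with no neighbor in $(Z_A\setminus Y_i)\cup Z_B$. Every vertex of $U_i$ has a neighbor in $Y_i$, so the sets $U_i$ are pairwise disjoint.

\begin{claim}\label{cl:hard}
Let $i\in[k]$, let $J\subseteq I$ with $|J|\le k$, and let $Z$ be a connected set with $Z_B\subseteq Z\subseteq B$ and $|Z|\le|Z_B|+x$. Then some vertex of $U_i\setminus T_J$ has no neighbor in $Z$.
\end{claim}
\begin{proof}
Otherwise $(Z_A\setminus Y_i,Z)$ is a cover of $T_{I\setminus J}$ of size at most $g-|Y_i|+x\le(1-\delta)g$. This contradicts Claim~\ref{cl:robust}.
\cqed\end{proof}

It remains to choose one vertex from each $U_i$, together with private neighbors in $B$. We do so greedily. We maintain a set $F\subseteq[k]$, vertices $s_i\in U_i$ and $b_i\in B$ for $i\in F$, and connected sets $K,W$ with $Z_B\subseteq K\subseteq W\subseteq B$. Let $Z=K\cup\{b_i:i\in F\}$, and let $J$ be the set of indices $h$ for which $T_h$ includes one of the chosen vertices $s_i$. A \emph{candidate} is a vertex of $\bigcup_{i\notin F}U_i\setminus T_J$ with no neighbor in $Z$. The invariants are as follows.
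\begin{enumerate}[(I1)]
\item The vertices $s_i$ lie in distinct sets $T_h$ and have no neighbors in $W$. Moreover, $s_ib_j$ is an edge if and only if $i=j$.
\item Every $b_i$ has a neighbor in $K$, and $|Z|\le|Z_B|+t|F|$.
\item Every candidate has a neighbor in $W$.
\end{enumerate}
They hold initially, with $F=\emptyset$, $K=Z_B$, and $W=B$.

Suppose that $F\ne[k]$. By (I2) and Claim~\ref{cl:hard}, a candidate exists. For each candidate $s$, let $W(s)$ be the component of $W\setminus N(s)$ that includes $K$. Choose $s$ with $|W(s)|$ maximum, and let $i\notin F$ be the index with $s\in U_i$. By (I3) and the connectivity of $W$, some vertex $b\in W\cap N(s)$ has a neighbor in $W(s)$. Let $Q$ be a shortest path from $b$ to $K$ in $W(s)\cup\{b\}$; it has fewer than $t$ vertices. Add $i$ to $F$, put $s_i=s$ and $b_i=b$, add $V(Q)\setminus\{b\}$ to $K$, and replace $W$ with $W(s)$.

Invariant (I1) is preserved because $s$ was a candidate and $b$ was in $W$. Invariant (I2) is preserved by the choice of $Q$. For (I3), note that a candidate $s'$ after the step was also a candidate before it, and that it is not adjacent to $b$. If $s'$ had no neighbor in $W(s)$, then $W(s')$ would include $W(s)\cup\{b\}$, contrary to the choice of $s$.

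Once $F=[k]$, let $B_0=K$ and let $a_i\in Y_i$ be a neighbor of $s_i$. By (I1), the vertices $s_i$ are pairwise nonadjacent, the vertices $b_i$ lie outside $B_0$, and $b_i$ is the only neighbor of $s_i$ in $B_0\cup\{b_1,\dots,b_k\}$. Since $s_i\in U_i$, its only neighbor in $A_0\cup\{a_1,\dots,a_k\}$ is $a_i$. Thus $A_0$, $B_0$, and the vertices $a_i,s_i,b_i$ induce a long $k$-creature. This proves Theorem~\ref{thm:main}.

\section{Covering minimal separators in $P_7$-free graphs}\label{sec:p7}

Let $G$ be $P_7$-free and let $S$ be a minimal separator with full components $A$ and $B$. We prove that $\dom(S)\le6$. As in~\cite{GKPP}, we compare vertices of $S$ by their neighborhoods on the two sides and choose extremal ones.

A \emph{frame} is a tuple $\Phi=(p,a,z,b,C)$ such that $p-a-z-b$ is an induced path with $p,a\in A$, $z\in S$, and $b\in B$, and $C$ is a component of $B\setminus N(z)$ in which $b$ has a neighbor. Let $D(\Phi)$ be the component of $A\setminus N(z)$ that includes $p$, and let
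\[T(\Phi)=S\setminus N[\{p,a,z,b\}].\]
The frame is \emph{good} if every vertex of $T(\Phi)$ has a neighbor in $C$.

If every vertex of $S$ is complete to $A$ or to $B$, then two vertices dominate $S$. Otherwise, choose $z\in S$ that is complete to neither, together with a component $C$ of $B\setminus N(z)$, so that $|C|$ is maximum. As $A$ and $B$ are connected and full, this choice extends to a frame $\Phi=(p,a,z,b,C)$. Each $u\in T(\Phi)$ is complete to neither $A$ nor $B$. If it had no neighbor in $C$, then $C\cup\{b\}$ would be a larger connected subset of $B\setminus N(u)$. So good frames exist.

From now on, let $\Phi=(p,a,z,b,C)$ be a good frame with $|D(\Phi)|$ maximum. Write $D=D(\Phi)$ and $T=T(\Phi)$. It suffices to dominate $T$ by two vertices, so assume that $T\neq\emptyset$. For $y\in S$ let $N^*(y)=N(y)\cap N(b)\cap C$.

\begin{claim}\label{cl:basic}
For every $y\in T$ the set $N^*(y)$ is nonempty. If $y,y'\in T$ and $N^*(y)\ne N^*(y')$, then $y$ and $y'$ are nonadjacent.
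\end{claim}
\begin{proof}
Take a shortest path from $b$ to $y$ with interior in $C$. Together with $p-a-z$ it forms an induced path, so its interior is a single vertex, which lies in $N^*(y)$. For the second statement, if $c\in N^*(y)\setminus N^*(y')$ and $yy'$ is an edge, then $p-a-z-b-c-y-y'$ is an induced $P_7$.
\cqed\end{proof}

Choose $u\in T$ with $N^*(u)$ inclusion-wise minimal, pick $c\in N^*(u)$, and let $W=T\setminus N(c)$. We will dominate $W$ by one vertex, so assume that $W\ne\emptyset$. For every $w\in W$, the sets $N^*(u)$ and $N^*(w)$ are incomparable by the choice of $u$. In particular, $u$ and $w$ are nonadjacent.

\begin{claim}\label{cl:D}
Let $w\in W$ and $\{y,y'\}=\{u,w\}$. If $y$ has a neighbor in $D$, then it has a neighbor in $D\cap N(a)$, and every such neighbor is adjacent to $y'$.
\end{claim}
\begin{proof}
Pick $c'\in N^*(y')\setminus N^*(y)$. A shortest path from $a$ to $y$ with interior in $D$, preceded by $c'-b-z$, is induced. So its interior is a single vertex, which lies in $D\cap N(a)\cap N(y)$. For any $d$ in this set, the path $y'-c'-b-z-a-d-y$ must have a chord, and the only possible chord is $y'd$.
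\cqed\end{proof}

If $u$ has a neighbor in $D$, then by Claim~\ref{cl:D} one vertex dominates $W$. So assume that it has none. By the same claim, the whole set $W\cup\{u\}$ is anticomplete to $D\cup\{a\}$.

Let $Q$ be a shortest path from $u$ to $p$ in $A\cup\{u\}$. Preceded by $b-c$ it is still induced, so it has three or four vertices. Denote its second and third vertex by $a'$ and $p'$. The next claim finishes the proof.

\begin{claim}
The vertex $a'$ dominates $W$.
\end{claim}
\begin{proof}
Suppose that $w\in W$ is not adjacent to $a'$, and pick $c'\in N^*(w)\setminus N^*(u)$. Then $cc'$ is an edge. Indeed, otherwise we get an induced $P_7$, namely $w-c'-b-c-u-a'-p$ if $p'=p$, and $c'-b-c-u-a'-p'-p$ if $p'\ne p$. Hence $w-c'-c-u-a'$ is an induced path.

Let $C'$ be the component of $B\setminus N(u)$ that includes $b$. Then $\Phi'=(p',a',u,c,C')$ is a frame with $D(\Phi')\supseteq D\cup\{a\}$, so it is not good. Let $v\in T(\Phi')$ have no neighbor in $C'$. The set $C'$ includes $b$ and all of $(C\cap N(b))\setminus N(u)$. Therefore
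\[v\text{ is anticomplete to }\{p',a',u,c,c',b\},\qquad N^*(v)\subseteq N^*(u)\setminus\{c\}.\]
In particular, $v\notin\{z,w\}$. By the choice of $u$ we have $v\notin T$, so $v$ has a neighbor in $\{p,a,z\}$. Since $v-p-a-z-b-c-u$ is not an induced path, $v$ is adjacent to some $y\in\{a,z\}$. Both $a$ and $z$ are anticomplete to $\{w,c',c,u\}$. Considering the path $w-c'-c-u-a'-y-v$, we see that
\begin{equation}\label{eq:star}
vw\in E(G)\quad\text{or}\quad ya'\notin E(G).
\end{equation}

Suppose first that $p'=p$. Then $w-c'-c-u-a'-p$ is an induced $P_6$. It cannot be extended by $v$, so $vw\notin E(G)$. It cannot be extended by $a$, so $aa'\in E(G)$. Also $za'\in E(G)$, since otherwise $a'$ would be a neighbor of $u$ in $D$. This contradicts~\eqref{eq:star}.

Suppose now that $p'\ne p$. Then $wp'\in E(G)$, since otherwise $w-c'-c-u-a'-p'-p$ is an induced $P_7$. Hence $p'\notin D\cup\{a\}$. As $p'$ is adjacent to $p$, it follows that $zp'\in E(G)$. Next, $vw\notin E(G)$, since otherwise $v-w-p'-a'-u-c-b$ is an induced $P_7$. By~\eqref{eq:star}, $ya'\notin E(G)$. We also have $yp'\in E(G)$. This was shown above for $y=z$, and for $y=a$ it holds because otherwise $b-c-u-a'-p'-p-a$ is an induced $P_7$. But now $c'-c-u-a'-p'-y-v$ is an induced $P_7$, a contradiction.
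\cqed\end{proof}

\section{Covering PMCs}\label{sec:pmc}

The following lemma is essentially the description of PMCs with an active separator by Bouchitt\'e and Todinca~\cite{BT02}. We combine it with the choice of a minimal family of components from~\cite{GKPP}, and include the short proof.

\begin{lemma}\label{lem:pmc}
Let $c\ge1$, and suppose that in every induced subgraph $G'$ of $G$, every minimal separator is dominated by at most $c$ vertices of $G'$. Then every PMC $\Omega$ of $G$ satisfies $\dom(\Omega)\le2c$.
\end{lemma}
\begin{proof}
We may assume that $\Omega$ is not a clique. By Proposition~\ref{prop:bt}, there is a minimal family $\mathcal D$ of components of $G-\Omega$ such that every nonadjacent pair in $\Omega$ lies in $N(D)$ for some $D\in\mathcal D$. Fix $D\in\mathcal D$. By minimality, some nonadjacent $u,v\in N(D)$ do not lie together in $N(D')$ for any other $D'\in\mathcal D$.

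Let $A$ consist of $u$ and all members of $\mathcal D\setminus\{D\}$ in which $u$ has a neighbor. Define $B$ in the same way from $v$. These two sets are connected and anticomplete. Every $y\in\Omega\setminus N(D)$ is adjacent to $u$, or lies together with $u$ in $N(D')$ for some $D'\in\mathcal D\setminus\{D\}$. So $y$ has a neighbor in $A$, and likewise in $B$. Thus $\Omega\setminus N(D)$ is a minimal separator of the subgraph induced by $A\cup(\Omega\setminus N(D))\cup B$. Since $N(D)$ is a minimal separator of $G$, the lemma follows.
\end{proof}

Together with Section~\ref{sec:p7}, this gives both upper bounds of Theorem~\ref{thm:p7}. It also extends Theorem~\ref{thm:main} to PMCs, with the bound doubled.

\section{Examples and obstructions}\label{sec:ex}

\paragraph{Four vertices may be needed in $P_7$-free graphs.}
Take eight disjoint sets $A_1,A_2,B_1,B_2,S_1,\dots,S_4$ of four vertices each. Let $G_1$ be the complete bipartite graph with sides $A_1\cup S_1$ and $A_2\cup S_2$. Let $G_2$ be the complete bipartite graph with sides $B_1\cup S_3$ and $B_2\cup S_4$. Form $G$ from $G_1+G_2$ by adding perfect matchings between $S_1$ and $B_1$, $S_2$ and $B_2$, $S_3$ and $A_1$, and $S_4$ and $A_2$. Then $S=S_1\cup\dots\cup S_4$ is a minimal separator with full components $A_1\cup A_2$ and $B_1\cup B_2$.

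Let $P$ be an induced path in $G$. If $P$ meets both sides of $G_j$, then $P\cap G_j$ is complete bipartite and has at most three vertices. Otherwise, every vertex of $P\cap G_j$ has degree at most one in $P$, so there are at most two of them. Hence $G$ is $P_7$-free.

Each closed neighborhood includes one of the sets $S_i$ and just one further vertex of $S$. So any three vertices dominate at most three vertices of some $S_i$, and $\dom(S)\ge4$. As $S$ is a subset of a PMC, this completes the proof of Theorem~\ref{thm:p7}.

\paragraph{Prisms, pyramids, and thetas.}
In a long $k$-prism, $k$-pyramid, or $k$-theta, pick one internal vertex of each of the $k$ paths. These vertices form a minimal separator, and no vertex dominates two of them. Conversely, one of these graphs appears in every large $P_t$-free long creature. The argument is a standard use of Ramsey's theorem; compare the treatment of creatures in~\cite{GL}.

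\begin{lemma}\label{lem:ramsey}
For all $t$ and $k\ge2$ there is $k'$ such that every $P_t$-free long $k'$-creature contains a long $k$-prism, $k$-pyramid, or $k$-theta.
\end{lemma}
\begin{proof}
Fix $p\in A_0$. Let $Q_i$ be a shortest path from $a_i$ to $p$ in $A_0\cup\{a_i\}$, with vertices $v_i^1=a_i,v_i^2,\dots$ in this order. It has fewer than $t$ vertices. By Ramsey's theorem there is an index set $I$, as large as we wish if $k'$ is large, with two properties. First, the paths $Q_i$ for $i\in I$ have equal length. Second, for $i<j$ in $I$, whether $v_i^\alpha$ and $v_j^\beta$ are equal, adjacent, or neither depends only on $(\alpha,\beta)$.

Say that two vertices \emph{touch} if they are equal or adjacent. Let $\alpha$ be the least index such that $v_i^\alpha$ touches some $v_j^\beta$ for distinct $i,j\in I$. It exists because all the paths end at $p$, and we have $\beta\ge\alpha$. No vertex $v_h^\alpha$ with $h\in I$ lies on another of the paths. This is clear for $\alpha=1$, and for $\alpha>1$ it follows because $v_h^{\alpha-1}$ touches no other path. So the segments $v_h^1,\dots,v_h^\alpha$ are disjoint, and edges between them can only join their last vertices. These last vertices form a clique or an independent set.

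If they are independent, then $\beta>\alpha$, so $v_j^\beta\in A_0$. We may take $j=\max I$ if $i<j$, and $j=\min I$ otherwise. Then $v_j^\beta$ is adjacent to $v_h^\alpha$ for all $h\in I\setminus\{j\}$, and it touches no other vertex of these segments. In this case we keep $v_j^\beta$ and remove $j$ from $I$.

Repeat the argument in $B_0$ for the remaining indices, and retain $k$ of the indices that survive. The segments on the two sides, joined through the vertices $s_h$, induce the desired graph together with the at most two kept vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
We may assume that $t\ge4$. The separators described before Lemma~\ref{lem:ramsey} show that (a) implies (d). By Lemma~\ref{lem:ramsey}, (d) implies (c). By Theorem~\ref{thm:main}, (c) implies (a). Finally, (a) and (b) are equivalent in every hereditary class, by Lemma~\ref{lem:pmc} and Proposition~\ref{prop:bt}.
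\end{proof}

\paragraph{Linear forests in long creatures.}
In a long creature, for $i\neq j$, let $Q^A_{ij}$ be a shortest path from $a_i$ to $a_j$ with interior in $A_0$. Define $Q^B_{ij}$ analogously. For distinct $h,i,j$, the path
\begin{equation}\label{eq:path}
s_h-Q^A_{hi}-s_i-Q^B_{ij}-s_j
\end{equation}
is induced and has at least seven vertices. In particular, a $P_7$-free graph contains no long $3$-creature.

\begin{corollary}\label{cor:p8}
For $k\ge3$, every minimal separator of a graph that is both $P_8$-free and $\Pi_k$-free is dominated by at most $(16k)^{27}$ vertices.
\end{corollary}
\begin{proof}
In a $P_8$-free long $k$-creature, every path~\eqref{eq:path} has exactly seven vertices. So the vertices $a_i$ form a clique, as do the vertices $b_i$, and the creature contains $\Pi_k$. Now apply Theorem~\ref{thm:main} with $t=8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
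A long $(\ell+4)$-creature contains $P_7+\ell P_1$: take seven consecutive vertices of the path~\eqref{eq:path} for $(h,i,j)=(1,2,3)$, and add $s_5,\dots,s_{\ell+4}$. It also contains $2P_4+\ell P_1$: take four consecutive vertices from each of the paths $s_1-Q^A_{12}-s_2$ and $s_3-Q^B_{34}-s_4$, and add the same $\ell$ vertices. The path $P_{2\ell+9}$ contains both forests as well. So if $H$ is an induced subgraph of either forest, then Theorem~\ref{thm:main} applies to all $H$-free graphs with $t=2\ell+9$ and $k=\ell+4$.

Conversely, suppose that $H$-free graphs satisfy (a) with a constant $c$, and let $k>\max(c,1)$. Then every long $k$-theta and the long $k$-prism $\Pi_k$ contain $H$. There are long $k$-thetas of arbitrarily large girth, so $H$ is a forest. Since $\Pi_k$ is $K_{1,3}$-free, every component of $H$ is a path.

Fix a copy of $H$ in $\Pi_k$. Each of the two cliques of $\Pi_k$ includes at most two vertices of $H$, and if it includes two, they are consecutive on one path. Moreover, the vertices $s_i$ are pairwise nonadjacent. If some component of $H$ meets both cliques, then it has at most seven vertices and all other components are singletons. Otherwise, at most two components meet the cliques, each of them has at most four vertices, and the rest are singletons. So $H$ is an induced subgraph of $P_7+\ell P_1$ or $2P_4+\ell P_1$ for some $\ell$.
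\end{proof}

\end{document}
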